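\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\def\p{\partial}
\def\ep{\varepsilon}
\def\vp{\varphi}
\newcommand{\step}[1]{\par\bigskip\noindent\fbox{STEP~#1}\par\nobreak\medskip}

\begin{document}

\title{Global-in-time solutions and breakup for the non-isothermal Matovich-Pearson equations with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Matovich-Pearson equations of glass fiber drawing with temperature dependent viscosity $\mu$ and surface tension $\sigma$, coupled with Newton's law of cooling towards an ambient temperature $T_a$. The viscosity is either finite or becomes infinite at a solidification temperature in a log-convex way, as in the Vogel-Fulcher-Tammann law. We prove that the problem has a unique global strong solution for all Lipschitz data if and only if $\sigma(T_a)/\mu(T_a)=0$. In particular, a solidifying fiber never breaks, whatever the surface tension and the draw ratio. For given data it suffices that $\sigma(T_a)/\mu(T_a)$ be small, and the solution is then bounded uniformly in time. The global existence results we know of concern only the isothermal case without surface tension.

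\bigskip
{\bf Keywords:} Fiber drawing; Matovich-Pearson equations; surface tension; solidification; global existence; finite time breakup.

\bigskip
{\bf Mathematics Subject Classification:} 35Q35; 35A01; 35B44; 76D45
\end{abstract}

\section{Introduction}

A glass fiber is made by pulling a jet of melt from a nozzle onto a spool. On its way the jet becomes thinner and loses heat to the air, and its viscosity grows by many orders of magnitude until the glass sets. Surface tension drains the thin parts of the jet, whereas cooling stiffens them. A basic question about any model of this process is whether the jet can break.

For a slender, axially symmetric jet with negligible inertia and weight, the usual model consists of the \emph{Matovich-Pearson equations}
\begin{equation}\label{MP}
\p_tA+\p_x(vA)=0,\qquad \p_x\big(3\mu(T)A\,\p_xv+\sigma(T)\sqrt A\,\big)=0,
\end{equation}
together with the heat balance
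\begin{equation}\label{Heat}
\p_tT+v\,\p_xT=-k\,\frac{T-T_a}{\sqrt A}.
\end{equation}
Here $A$ is the cross-sectional area, $v$ the axial velocity, $T$ the temperature, $\mu$ the viscosity and $\sigma$ the surface tension. The ambient temperature $T_a$ and the heat transfer coefficient $k>0$ are constants. Models of this type go back to Kase \& Matsuo \cite{KM} and Matovich \& Pearson \cite{MP69}. For derivations with surface tension and variable viscosity, see Hagen \cite{H02} and Clopeau \textit{et al.} \cite{CFFM}.

In the non-isothermal case, stationary solutions are analyzed in \cite{CFFM} and the linearized equations in \cite{H02,HR01}. Hagen \& Renardy \cite{HR99} constructed smooth solutions on a short time interval when $\sigma=0$. Global existence was obtained by Feireisl, Lauren\c cot \& Mikeli\'c \cite{FLM} and by Hagen \& Renardy \cite{HR11} for constant viscosity and $\sigma=0$. It was later extended to a prescribed pulling force in \cite{Rev}. The proof in \cite{FLM} uses the fact that $\p_x\log A$ is constant along particle paths, and the one in \cite{HR11} uses a Lagrangian representation of $A$. On the other hand, surface tension can break an isothermal viscous filament in finite time; see Papageorgiou \cite{Pap} for similarity solutions and Renardy \cite{Ren} for a rigorous result. We are not aware of a global existence theorem for large data in which either the cooling or the surface tension is retained.

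In this paper we retain both. The functions $1/\mu$ and $\sigma$ are Lipschitz, and $\mu$ is either finite or blows up log-convexly at a solidification temperature (hypotheses (V1) and (V2) below). Our main result, Theorem~\ref{Main}, says that
\begin{center}
\emph{(\ref{MP})--(\ref{Heat}) is globally solvable for all data if and only if $\sigma(T_a)/\mu(T_a)=0$.}
\end{center}
Thus there is no breakup if $\sigma=0$ and $\mu$ is any positive Lipschitz function. Nor is there breakup for any $\sigma$ if the glass solidifies. For fixed data it is enough that $\sigma(T_a)/\mu(T_a)$ be small (Theorem~\ref{Global}). This extends the theorem of \cite{FLM} to positive surface tension already in the isothermal case. The converse (Theorem~\ref{Breakup}) carries the capillary breakup of \cite{Pap,Ren} over to the boundary conditions of fiber drawing.

As in \cite{FLM}, we start from the quantity $\p_x\log A$, and as in \cite{HR11,Ren} we work in Lagrangian variables. Now, however, $\p_x\log A$ is coupled to $\p_xT$ through the stretching rate, which is not known to be bounded. The new observation is that the stretching rate cancels from the evolution of a suitably weighted sum of $|\p_x\log A|$ and $|\p_xT|$. For finite viscosity this sum stays bounded. For a solidifying fiber it may grow, but slowly enough that a bound on the viscous dissipation controls the total stretching of every particle.

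\section{Non-isothermal fiber drawing with surface tension}

We consider (\ref{MP})--(\ref{Heat}) for $t>0$ and $0<x<L$, with
\begin{equation}\label{BC}
\begin{gathered}
(A,T)(t,0)=(S_0,T_0)(t),\qquad (A,T)(0,x)=(S_1,T_1)(x),\\
v(t,0)=v_{in}(t),\qquad v(t,L)=v_L(t).
\end{gathered}
\end{equation}
Fix $T_M>T_a$. The material laws $\mu:[T_a,T_M]\to(0,\infty]$ and $\sigma:[T_a,T_M]\to[0,\infty)$ are such that $1/\mu$ and $\sigma$ are Lipschitz continuous. Throughout the paper one of the following hypotheses holds.
\begin{itemize}
\item[(V1)] $\mu$ is finite on $[T_a,T_M]$.
\item[(V2)] There is $T_s\in[T_a,T_M)$ such that $\mu=\infty$ on $[T_a,T_s]$. On $(T_s,T_M]$, $\mu$ is finite, nonincreasing and of class $C^1$, and $\log\mu$ is a convex function of
\[
\xi=T-T_a\ \text{ if }T_s>T_a,\qquad \xi=\log(T-T_a)\ \text{ if }T_s=T_a.
\]
\end{itemize}
The Arrhenius law satisfies (V1). The Vogel-Fulcher-Tammann law $\mu=\mu_0e^{B/(T-T_s)}$ and the power laws $\mu=\mu_0(T-T_s)^{-n}$, $n\ge1$, satisfy (V1) if $T_s<T_a$ and (V2) if $T_s\ge T_a$.

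The velocities $v_{in},v_L$ are measurable, and the data satisfy
\begin{equation}\label{Data}
\left\{\begin{array}{l}
0<v_m\le v_{in}\le v_L\le V_M,\qquad 0<S_m\le S_0,S_1\le S_M,\\[3pt]
T_a\le T_0,T_1\le T_M,\qquad \mu(T_0)\le\mu_M<\infty,\\[3pt]
S_0,T_0\in W^{1,\infty}(0,\infty),\qquad S_1,T_1\in W^{1,\infty}(0,L),\\[3pt]
S_0(0)=S_1(0),\qquad T_0(0)=T_1(0).
\end{array}\right.
\end{equation}
The bound on $\mu(T_0)$ says that the glass is molten at the nozzle.

Replacing $t$ by $kt$ and $v,\sigma$ by $v/k,\sigma/k$, we may assume that $k=1$. We put
\[
u=T-T_a,\qquad \bar u=T_M-T_a,\qquad \vp=\frac1{3\mu},\qquad g=\sigma\vp,
\]
and regard $\sigma,\vp,g$ as functions of $u\in[0,\bar u]$. Thus $3g(0)=\sigma(T_a)/\mu(T_a)$. We also write $u_i=T_i-T_a$ for $i=0,1$, and $\vp_m=1/(3\mu_M)$. The momentum equation says that the axial force $F$ depends on time only. Hence the system reads
\begin{gather}
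\p_tA+\p_x(vA)=0,\qquad \p_tu+v\,\p_xu=-\frac u{\sqrt A},\label{E1}\\
A\,\p_xv=\vp(u)F(t)-g(u)\sqrt A.\label{E2}
\end{gather}
This form also makes sense where $\mu=\infty$: solid parts move rigidly.

\begin{definition}
A strong solution on $Q_{t_0}=(0,t_0)\times(0,L)$ consists of functions $A,u\in W^{1,\infty}(Q_{t_0})$ with $\inf A>0$ and $0\le u\le\bar u$, a function $v$ with $v,\p_xv\in L^\infty(Q_{t_0})$, and $F\in L^\infty(0,t_0)$, which satisfy (\ref{E1}), (\ref{E2}) and (\ref{BC}) almost everywhere. A solution is global if this holds for every $t_0>0$.
\end{definition}

\subsection{Lagrangian formulation}

Consider a strong solution and set
\[
M(t)=\int_0^tS_0v_{in}\,dt',\qquad m(t,x)=\int_0^xA(t,x')\,dx'-M(t),\qquad b(t)=m(t,L).
\]
Then $\p_xm=A$ and $\p_tm=-vA$, so that
\begin{equation}\label{Exit}
b'(t)=-v_L(t)A(t,L)<0.
\end{equation}
The map $(t,x)\mapsto(t,m)$ is bi-Lipschitz from $\overline{Q_{t_0}}$ onto
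\[
\mathcal D_{t_0}=\{(t,m):\ 0\le t\le t_0,\ -M(t)\le m\le b(t)\}.
\]
We keep the same letters for functions of $(t,m)$. The time derivative at fixed $m$ is $D_t=\p_t+v\p_x$, and $\p_x=A\p_m$.

We call $m$ a \emph{particle}. It is born at time $s(m)$, where $s(m)=0$ for $m\ge0$ and $M(s(m))=-m$ for $m<0$. Its state at birth $U_b(m)=(A_b,u_b)(m)$ is prescribed by (\ref{BC}). By (\ref{Data}), $s$ and $U_b$ are Lipschitz continuous, and
\begin{equation}\label{Age}
S_mv_m\,(t-s(m))\le m+M(t)\quad\text{in }\mathcal D_{t_0}.
\end{equation}
Every particle obeys the ordinary differential equations
\begin{equation}\label{ODE}
D_tA=g(u)\sqrt A-\vp(u)F,\qquad D_tu=-\frac u{\sqrt A},
\end{equation}
and the length of the fiber is
\begin{equation}\label{Length}
\int_{-M(t)}^{b(t)}\frac{dm}A=L.
\end{equation}
Dividing (\ref{E2}) by $A$ and integrating, we find
\begin{equation}\label{Force}
F=\frac{v_L-v_{in}+J}I,\qquad I=\int_{-M}^b\frac{\vp}{A^2}\,dm,\qquad J=\int_{-M}^b\frac g{A^{3/2}}\,dm.
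\end{equation}
Here $I=\int_0^L\vp A^{-1}dx$ is positive, because $\vp(u_0)\ge\vp_m$. In particular $F\ge0$. The Cauchy-Schwarz inequality gives $J\le\max\sigma\,(L\max\vp)^{1/2}\sqrt I$, whence
\begin{equation}\label{Force2}
0\le F\le\frac{V_M}I+\frac{\max\sigma\,(L\max\vp)^{1/2}}{\sqrt I}.
\end{equation}

Each particle carries its own clock
\[
\tau(t,m)=\int_{s(m)}^t\frac{dt'}{\sqrt{A(t',m)}}.
\]
A dot denotes the derivative $\sqrt A\,D_t$ with respect to $\tau$. Then (\ref{ODE}) becomes
\begin{equation}\label{Clock}
u=u_be^{-\tau},\qquad \frac{\dot A}A=g-\lambda,\qquad\text{where }\lambda=\frac{\vp F}{\sqrt A}\ge0.
\end{equation}

\subsection{A priori bounds}\label{Apriori}

In this subsection and in Section~\ref{SecGlobal}, $c$ and $C$ are positive constants that depend only on $L$, $k$, $\mu$, the constants and norms in (\ref{Data}), and an upper bound for $\|\sigma\|_{W^{1,\infty}}$. They do not depend on $t_0$. We consider a strong solution such that
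\begin{equation}\label{Boot}
g(0)\,\tau\le1\quad\text{in }\mathcal D_{t_0}.
\end{equation}
This is no restriction when $g(0)=0$.

Since $g(u)\le g(0)+Cu$, it follows from (\ref{Clock}) and (\ref{Boot}) that
\begin{equation}\label{Intg}
\int(g+u)\,d\tau\le C
\end{equation}
along every particle. As $\lambda\ge0$, there is a constant $K\le C$ such that
\begin{equation}\label{Upper}
A(t,m)\le KA(t',m)\ \text{ for }s(m)\le t'\le t,\qquad A\le KS_M.
\end{equation}
Since $m+M(t)\le LKS_M$, inequality (\ref{Age}) then gives
\begin{equation}\label{Resid}
t-s(m)\le C\quad\text{in }\mathcal D_{t_0}.
\end{equation}

The next lemma bounds the force, and also $F^2I$, which measures the viscous dissipation.

\begin{lemma}\label{LemF}
Under (\ref{Boot}) we have $I\ge c$, $F\le C$ and $F^2I\le C$ on $(0,t_0)$.
\end{lemma}

\begin{proof}
By (\ref{Force2}) it suffices to prove that $I\ge c$.

We first bound the mass $b(t)+M(t)$ of the fiber from below. Put $t_1=L/(2KV_M)$, $t'=\max\{0,t-t_1\}$ and $m_*=m(t',L/2)$. Suppose that $m_*=b(t'')$ for some $t''\in(t',t)$. By (\ref{Upper}) and (\ref{Exit}),
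\[
\frac L2=\int_{m_*}^{b(t')}\frac{dm}{A(t',m)}\le K\int_{m_*}^{b(t')}\frac{dm}{A(b^{-1}(m),m)}=K\int_{t'}^{t''}v_L<\frac L2,
\]
which is absurd. Hence $b(t)\ge m_*$. Distinguishing the cases $t'=0$ and $t'>0$, we obtain
\[
b(t)+M(t)\ge m_*+M(t)\ge w_0:=\min\{S_mL/2,\ S_mv_mt_1\}.
\]

Now let $0<w\le w_0$, and consider the particles in $B=[-M(t),-M(t)+w]$. By (\ref{Age}) their age is at most $Cw$. Each of them was born at the nozzle or satisfies $0\le m\le w$, so $\vp(u_b)\ge\vp_m-Cw$ on $B$. By (\ref{Length}) and the Cauchy-Schwarz inequality, the integral of $A^{-1/2}$ over the particles of $B$ present at any given time is at most $\sqrt{wL}$. Therefore $\int_B\tau(t,m)\,dm\le Cw^{3/2}$. Since $|u-u_b|\le\bar u\tau$,
\[
\int_B\vp(u(t,m))\,dm\ge w\,(\vp_m-Cw-C\sqrt w\,).
\]
We fix $w$ so small that the right-hand side is at least $w\vp_m/2$. Then $I\ge w\vp_m/(2K^2S_M^2)$ by (\ref{Upper}).
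\end{proof}

\section{Short time existence of strong solutions}

\begin{theorem}\label{Local}
Assume (\ref{Data}). There is $t^*\in(0,\infty]$ such that the problem has a unique strong solution on $Q_{t_0}$ for every $t_0<t^*$. If $t^*<\infty$, then
\begin{equation}\label{Crit}
\limsup_{t\to t^*}\Big(\max_xA+\frac1{\min_xA}+\frac1I\Big)=\infty.
\end{equation}
\end{theorem}

We find $F$ as a fixed point of (\ref{Force}).

\step1
Extend $U_b$ by a constant to $m>b(0)=\int_0^LS_1$. The number $I(0)>0$ is determined by the data. Put
\[
F_M=\frac2{I(0)}\Big(V_M+L\max g\,\sqrt{2/S_m}\Big),\qquad
\mathcal S=\{F\in L^\infty(0,t_0):0\le F\le F_M\}.
\]
In this step the constants and the smallness of $t_0$ depend only on $L,\vp,g,V_M,S_m,S_M$ and $F_M$.

Given $F\in\mathcal S$ and $m\ge-M(t_0)$, let $U=(A,u)$ solve (\ref{ODE}) on $[s(m),t_0]$ with $U(s(m),m)=U_b(m)$. For small $t_0$ the solution exists, and
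\[
S_m/2\le A\le2S_M,\qquad 0\le u\le\bar u,\qquad |U-U_b|\le Ct.
\]
Define $b(t)$ by (\ref{Length}), and then $I$, $J$ and $\Gamma F=(v_L-v_{in}+J)/I$ as in (\ref{Force}). Since $M(t)\le Ct$, we have $|b(t)-b(0)|\le Ct$, and hence $|I(t)-I(0)|\le Ct$. For small $t_0$ it follows that $I\ge I(0)/2$ and $\Gamma F\in\mathcal S$.

If $F,\tilde F\in\mathcal S$, Gronwall's lemma gives $|U-\tilde U|\le Ct_0\|F-\tilde F\|_\infty$. The same bound follows in turn for $|b-\tilde b|$, for $|I-\tilde I|+|J-\tilde J|$, and for $|\Gamma F-\Gamma\tilde F|$. Thus $\Gamma$ is a contraction for small $t_0$. Let $F$ be its fixed point.

\step2
As $s$ and $U_b$ are Lipschitz, Gronwall's lemma shows that $U$ is Lipschitz in $(t,m)$. Put $X(t,m)=\int_{-M(t)}^mA^{-1}dm'$. The map $(t,m)\mapsto(t,X)$ is bi-Lipschitz from $\mathcal D_{t_0}$ onto $\overline{Q_{t_0}}$, and
\[
v:=D_tX=v_{in}+\int_{-M(t)}^m\frac{\vp F-g\sqrt A}{A^2}\,dm'.
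\]
In the variables $(t,x)$ this gives (\ref{E2}), and then (\ref{ODE}) gives (\ref{E1}). At $m=b(t)$ we have $v=v_{in}+FI-J=v_L$. The other conditions in (\ref{BC}) hold by construction. So we have a strong solution.

\step3
Conversely, consider any strong solution. By continuity it satisfies $A\ge S_m/2$ and $I\ge I(0)/2$ on a short interval. By (\ref{ODE})--(\ref{Force}), its force belongs to $\mathcal S$ and is a fixed point of $\Gamma$ on such an interval. This gives local uniqueness, and hence uniqueness on every interval of existence.

The construction can be restarted at any time. The length of the next time step is bounded below in terms of the quantity in (\ref{Crit}), and does not involve the Lipschitz norm of the solution. This proves (\ref{Crit}) and completes the proof of Theorem~\ref{Local}.

\section{Global existence of strong solutions}\label{SecGlobal}

\begin{theorem}\label{Global}
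Assume (\ref{Data}) and either (V1) or (V2). There are constants $\kappa_0,c,C>0$, depending only on $L$, $k$, $\mu$, the constants and norms in (\ref{Data}), and an upper bound for $\|\sigma\|_{W^{1,\infty}}$, with the following property. If
\[
\sigma(T_a)/\mu(T_a)\le\kappa_0,
\]
then the strong solution is global. On $Q_\infty=(0,\infty)\times(0,L)$ it satisfies $A\ge c$ and
\[
\|A\|_{W^{1,\infty}}+\|T\|_{W^{1,\infty}}+\|v\|_{L^\infty}+\|\p_xv\|_{L^\infty}+\|\p_x^2v\|_{L^\infty}\le C.
\]
If $v_{in},v_L\in W^{1,\infty}(0,\infty)$, then $\p_tv$ and $\p^2_{tx}v$ are also bounded on $Q_\infty$.
\end{theorem}

In Steps 1--4 we fix $t_0<t^*$, assume (\ref{Boot}), and prove that $A\ge c$. Step 5 removes the assumption (\ref{Boot}).

\step1
Put
\[
p=\p_x\log A=\p_mA,\qquad y=\p_xu=A\,\p_mu.
\]
Write (\ref{ODE}) as $U(t,m)=U_b(m)+\int_{s(m)}^tf(U,F)\,dt'$. Since $U$ is Lipschitz, this identity may be differentiated with respect to $m$ for almost every $m$. We use the chain rule for Lipschitz functions of a scalar variable, setting the derivatives of $\vp$, $\sigma$ and $g$ equal to zero where they do not exist. The value of $\p_mU$ at birth is $U_b'(m)-s'(m)f(U_b(m),F(s(m)))$. By Lemma~\ref{LemF},
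\begin{equation}\label{Birth}
|p|+|y|\le C\quad\text{at }\tau=0.
\end{equation}
Afterwards,
\begin{align*}
D_tp&=\frac{g\,p}{2\sqrt A}+\big(g'\sqrt A-\vp'F\big)\p_mu,\\
D_t\p_mu&=-\frac{\p_mu}{\sqrt A}+\frac{u\,p}{2A^{3/2}}.
\end{align*}
Using (\ref{Clock}), we obtain along almost every particle
\begin{equation}\label{Grad}
\dot p=\frac g2\,p+\Big(g'-\frac{\vp'F}{\sqrt A}\Big)y,\qquad
\dot y=(g-\lambda-1)\,y+\frac u2\,p.
\end{equation}
Where $\vp>0$ we have $\vp'F/\sqrt A=\lambda\vp'/\vp$. So the uncontrolled rate $\lambda$ drives $p$, but it also damps $y$.

\step2
Assume (V1). Choose a constant $H\ge1$ with $|\vp'|\le H\vp$ and $|g'|\le H$, and put $N=|p|+H|y|$. By (\ref{Grad}),
\[
\dot N\le\Big(\frac g2+\frac{Hu}2\Big)|p|+\big(H+H\lambda+H(g-\lambda-1)\big)|y|\le\Big(g+\frac{Hu}2\Big)N.
\]
Hence $N\le C$ by (\ref{Intg}) and (\ref{Birth}). In particular $|\p_x\log A|\le C$. Since $A(t,0)\ge S_m$, we conclude that $A\ge S_me^{-CL}$.

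\step3
In this step and the next we assume (V2). Then $\vp(0)=0$, so that
\begin{equation}\label{phiu}
\vp(u)\le Cu.
\end{equation}
Let $u_s=T_s-T_a$. We work in the molten region $\{u>u_s\}$. Outside it $\lambda=0$. Since $u$ is nonincreasing along particles, a molten particle has been molten since its birth.

Recall that $\xi=u$ if $u_s>0$ and $\xi=\log u$ if $u_s=0$. Put $a=u$ in the first case and $a=1$ in the second. In both cases $\dot\xi=-a$, and $a\ge c$ in the molten region. Let $z=\p_x\xi$, and denote derivatives with respect to $\xi$ by a subscript. In both cases (\ref{Grad}) gives
\begin{equation}\label{Gradz}
\dot p=\frac g2\,p+\Big(g_\xi-\frac{\vp_\xi}\vp\lambda\Big)z,\qquad
\frac{d|z|}{d\tau}\le(g-\lambda)|z|+\frac a2|p|.
\end{equation}

The constant $H$ of Step 2 must now be replaced by an unbounded weight. Let $\xi_b$ be the value of $\xi$ at birth. Lemma~\ref{LemDelta} in the Appendix provides a function $\delta=\delta(\xi)$ such that
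\begin{equation}\label{Delta}
0<\delta\le C,\qquad 0\le\delta_\xi\le1,\qquad |\vp_\xi|\le\frac\vp\delta.
\end{equation}
By the same lemma and (\ref{phiu}),
\begin{equation}\label{Ratio}
\vp\le\frac{Cu_b}{\delta R},\qquad\text{where }R=\exp\int_\xi^{\xi_b}\frac{d\zeta}{\delta(\zeta)}\ge1.
\end{equation}
Note that $\dot R=aR/\delta$. From (\ref{Delta}) and $g=\sigma\vp$ we also get $|g_\xi|\le C\vp/\delta$. We define
\[
N=|p|+\frac{|z|}\delta,\qquad \omega=\frac{\sqrt R}{u_b\,\delta}\ge c.
\]
The terms containing $\lambda$ cancel again, and (\ref{Gradz}) yields
\begin{align*}
\dot N&\le\Big(\frac g2+\frac a{2\delta}\Big)|p|+\Big(g+C\vp+\frac{a\delta_\xi}\delta\Big)\frac{|z|}\delta\\
&\le\Big(g+C\vp+\frac a{2\delta}+\frac{a\delta_\xi}\delta\Big)N=\Big(g+C\vp+\frac{\dot\omega}\omega\Big)N.
\end{align*}
At birth we have $R=1$ and, by (\ref{Birth}), $|p|\le C$ and $|z|\le C/u_b$. Thus $N\le C\omega$ at birth. By (\ref{Intg}) and (\ref{phiu}),
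\begin{equation}\label{Nomega}
N\le C\omega\quad\text{a.e. in the molten region.}
\end{equation}

\step4
We now combine (\ref{Nomega}) with the bound on $F^2I$. Fix a time at which (\ref{Nomega}) holds for almost every molten $x$ and at which $F^2I\le C$. Almost every time has these properties. In the molten region,
\[
|\p_x\log(\vp/A)|\le N\le C\omega.
\]
Moreover,
\[
\p_x\log\omega=\frac{\p_x\xi_b}{2\delta(\xi_b)}-\frac{\p_xu_b}{u_b}-\Big(\frac12+\delta_\xi\Big)\frac z\delta.
\]
Here $|\p_xu_b|=A|u_b'(m)|\le C$, $|\p_x\xi_b|\le C/u_b$ and $\delta(\xi_b)\ge\delta(\xi)$. Hence $|\p_x\log\omega|\le C\omega$ as well.

Put $\Psi=\vp/(A\omega)$ in the molten region and $\Psi=0$ elsewhere. We have shown that
\[
0\le\Psi\le C\,\frac\vp A,\qquad |\p_x\Psi|\le C\omega\Psi=C\,\frac\vp A
\]
in the molten region. The first inequality shows that $\Psi$ is continuous on $[0,L]$, and the second then shows that it is Lipschitz. Therefore
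\[
\max_x\Psi\le\frac1L\int_0^L\Psi\,dx+\int_0^L|\p_x\Psi|\,dx\le CI.
\]
By Lemma~\ref{LemF} and (\ref{Ratio}), at every molten point
\[
\lambda^2=\vp\,\omega\,F^2\Psi\le C\vp\,\omega\,F^2I\le C\vp\,\omega\le\frac C{\delta^2\sqrt R}.
\]
Since $a\ge c$ and $\dot R=aR/\delta$, this means that $\lambda\le C\dot RR^{-5/4}$. Consequently, along every particle,
\[
\int\lambda\,d\tau\le C\int_1^\infty R^{-5/4}\,dR\le C.
\]
Now (\ref{Clock}) gives $A\ge S_me^{-C}$.

\step5
Under either hypothesis we have proved that (\ref{Boot}) implies $A\ge c$ in $\mathcal D_{t_0}$. By (\ref{Resid}) it therefore implies $\tau\le\Theta$ in $\mathcal D_{t_0}$, where $\Theta$ is a constant of the kind described in Subsection~\ref{Apriori}. Choose $\kappa_0$ so that the hypothesis of the theorem gives $g(0)\Theta\le1/2$.

The function $t_0\mapsto g(0)\max_{\mathcal D_{t_0}}\tau$ is continuous on $[0,t^*)$ and vanishes at $0$. It is at most $1/2$ whenever it is at most $1$. Hence (\ref{Boot}) holds for every $t_0<t^*$. So $c\le A\le C$ and $I\ge c$ on $[0,t^*)$, and $t^*=\infty$ by (\ref{Crit}).

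The linear system (\ref{Grad}) now has bounded coefficients, and $\tau\le\Theta$. With (\ref{Birth}) this gives $|p|+|y|\le C$. The bounds on $\p_xv$, $v$ and $\p_x^2v$ follow from (\ref{E2}), and those on $\p_tA$ and $\p_tu$ from (\ref{E1}). In particular $I$ and $J$ are Lipschitz functions of $t$. If $v_{in}$ and $v_L$ are Lipschitz, then so is $F$, and (\ref{E2}) bounds $\p^2_{tx}v$ and $\p_tv$. Theorem~\ref{Global} is proved.

\section{Breakup in finite time}

\begin{theorem}\label{Breakup}
Suppose that $\sigma(T_a)/\mu(T_a)>0$. Let $v_{in},v_L,S_0,T_0,T_1$ be as in (\ref{Data}), with $T_1=T_a$ on some open subinterval of $(0,L)$. For every $t_0>0$ there is a positive $S_1\in C^\infty([0,L])$ with $S_1(0)=S_0(0)$ such that $t^*<t_0$. As $t\to t^*$, the cross section tends to zero along a particle that stays away from both ends of the fiber.
\end{theorem}

Since $\mu(T_a)<\infty$, we are in case (V1). In the proof we write $g_0=g(0)$, $\vp_0=\vp(0)$ and $\sigma_0=\sigma(0)$, all of which are positive.

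\step1
Choose $x_0$ and $\rho>0$ such that $u_1=0$ on $\mathcal N=[x_0-2\rho,x_0+2\rho]\subset(0,L)$. Fix a smooth function $S_*$ that equals $(x-x_0)^2$ on $\mathcal N$, is positive on $[0,L]\setminus\mathcal N$, and satisfies $S_*(0)=S_0(0)$. Fix also $\chi\in C_c^\infty(0,L)$ with $0\le\chi\le1$ and $\chi=1$ on $\mathcal N$. For $0<\ep<1$ we take
\[
S_1=S_*+\ep^2\chi.
\]
In this section $c$, $C$ and $t_1$ are positive and independent of $\ep$.

Since $F\ge0$, we have $D_t\sqrt A\le\frac12\max g$. So $A\le C$ for $t<\min\{t^*,1\}$. Then $I\ge c$ because $\min\vp>0$, and $F\le C$ by (\ref{Force2}). Thus $|D_tA|+|b'|\le C$. Consequently there is $t_1\in(0,1]$ such that the following holds for $t<\min\{t^*,t_1\}$.
\begin{itemize}
\item[(i)] $A\ge c$ for all particles except those initially in $(x_0-\rho,x_0+\rho)$.
\item[(ii)] The particles initially in $\mathcal N$ have mass at least $c$ on either side of them. Hence they stay at distance at least $c$ from both ends.
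\end{itemize}
From now on we consider only such times.

\step2
We label the particles initially in $\mathcal N$ by
\[
n=m-m(0,x_0)=\ep^2(x-x_0)+\tfrac13(x-x_0)^3,
\]
where $x$ is the initial position. Let $n_1$ and $n_2$ be the labels of $x_0+\rho$ and $x_0+2\rho$, so that $n_2-n_1\ge\rho^3$. All these particles have $u=0$, and they solve the same scalar equation
\begin{equation}\label{Cold}
D_tA=g_0\sqrt A-\vp_0F.
\end{equation}
Hence $A(t,n)$ remains even in $n$ and increasing in $|n|$. Let $\alpha(t)$ be its value at $n=0$, and put $d=A-\alpha$. For $n\ne0$,
\[
D_t\log d=\frac{g_0}{\sqrt A+\sqrt\alpha},
\]
and the right-hand side decreases in $|n|$. At $t=0$ the quotient $d/n^2=(\ep^2+\frac13(x-x_0)^2)^{-2}$ also decreases in $|n|$. It follows that
\begin{equation}\label{Doubling}
d(t,n')\ge(n'/n)^2\,d(t,n)\qquad\text{for }0<n'\le n\le n_2.
\end{equation}

\step3
We claim that, if $\ep$ is small, then
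\begin{equation}\label{Claim}
F\ge1.01\,\sigma_0\sqrt\alpha\qquad\text{for a.e. }t\text{ such that }\alpha(t)\le2\ep^2.
\end{equation}
Suppose that $\alpha\le2\ep^2$ and $F<1.01\,\sigma_0\sqrt\alpha$, so that $F\le C\ep$. By (\ref{Force}),
\begin{equation}\label{Balance}
0\le v_L-v_{in}=\int_{-M}^b\frac{\vp F-g\sqrt A}{A^2}\,dm.
\end{equation}
By (i) and (\ref{Length}), the particles that do not come from $\mathcal N$ contribute at most $C\ep$ to this integral. Those with $n_1\le|n|\le n_2$ contribute at most $C\ep-c$.

For $|n|\le n_1$ the integrand is at most $g_0(1.01\sqrt\alpha-\sqrt A)/A^2$. For small $\ep$, (i) provides $n_*\in(0,n_1)$ with $A(t,n_*)=4\alpha$. There are three ranges.
\begin{itemize}
\item For $|n|\le n_*/2$ the integrand is at most $0.01\,g_0\alpha^{-3/2}$.
\item For $n_*/2\le|n|\le n_*$ we have $\frac74\alpha\le A\le4\alpha$ by (\ref{Doubling}). Since $\sqrt{7/4}>1.32$, the integrand is at most $-\frac{0.31}{16}g_0\alpha^{-3/2}<-0.01\,g_0\alpha^{-3/2}$.
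\item For $n_*\le|n|\le n_1$ the integrand is negative.
\end{itemize}
The first two ranges have the same measure, so $|n|\le n_1$ contributes a negative amount. For small $\ep$ this contradicts (\ref{Balance}), and (\ref{Claim}) follows.

By (\ref{Cold}) and (\ref{Claim}), $\frac d{dt}\sqrt\alpha\le-g_0/200$ as long as $\alpha\le2\ep^2$. Since $\alpha(0)=\ep^2$, the function $\alpha$ is decreasing and
\[
0<\sqrt{\alpha(t)}\le\ep-\frac{g_0t}{200}.
\]
If $200\ep/g_0<\min\{t_0,t_1\}$, we conclude that $t^*\le200\ep/g_0<t_0$. Finally $A\le C$, $I\ge c$ and $\min_xA\ge\min\{c,\alpha\}$, so (\ref{Crit}) forces $\alpha(t)\to0$ as $t\to t^*$. Together with (ii), this proves Theorem~\ref{Breakup}.

\section{A criterion for global existence}

We can now state our main result.

\begin{theorem}\label{Main}
Let $1/\mu$ and $\sigma\ge0$ be Lipschitz continuous, and assume (V1) or (V2). Problem (\ref{MP})--(\ref{BC}) has a global strong solution for all data satisfying (\ref{Data}) if and only if
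\[
\frac{\sigma(T_a)}{\mu(T_a)}=0.
\]
In that case the solution is unique and satisfies the time-independent bounds of Theorem~\ref{Global}.
\end{theorem}

\begin{proof}
If the quotient vanishes, Theorems~\ref{Local} and \ref{Global} apply to all data. If it is positive, Theorem~\ref{Breakup} provides data whose unique strong solution breaks in finite time.
\end{proof}

\begin{remark}
For constant $\mu$ and $\sigma$ and $T_0=T_1=T_a$ we obtain the isothermal equations. With $\sigma=0$, Theorem~\ref{Global} contains the main theorem of \cite{FLM}. It does not need the second derivatives of $S_0$ and $S_1$ assumed there, nor the strict inequality $v_{in}<v_L$. It also shows that global existence persists for $\sigma$ below a positive threshold that depends on the data but not on the time interval. By Theorem~\ref{Breakup}, no positive threshold works for all data.
\end{remark}

\begin{remark}
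Under (V1), the results remain valid if $k(T-T_a)$ in (\ref{Heat}) is replaced by a function $q\in C^2([T_a,T_M])$ with $q(T_a)=0$, $k:=q'(T_a)>0$ and $q>0$ on $(T_a,T_M]$. This includes radiative cooling. Indeed,
\[
u=(T-T_a)\exp\int_{T_a}^T\Big(\frac k{q(\theta)}-\frac1{\theta-T_a}\Big)d\theta
\]
is a bi-Lipschitz change of variable, and $D_tu=-ku/\sqrt A$.
\end{remark}

\begin{remark}
The convexity assumption in (V2) enters only through Lemma~\ref{LemDelta}. We do not know whether it can be dropped. The examples in Theorem~\ref{Breakup} have a neck that is initially at ambient temperature, and we make no claim about breakup for other initial temperatures.
\end{remark}

\section{Appendix}

Here we construct the weight used in Section~\ref{SecGlobal}. Under (V2) we regard $\vp$ as a function of $\xi\in(\xi_s,\bar\xi]$, where $\xi_s=u_s$ if $u_s>0$ and $\xi_s=-\infty$ if $u_s=0$. It is positive, nondecreasing, log-concave and of class $C^1$, and it tends to $0$ as $\xi\to\xi_s$.

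\begin{lemma}\label{LemDelta}
There are a constant $C$ and a Lipschitz function $\delta:(\xi_s,\bar\xi]\to(0,C]$ such that $0\le\delta_\xi\le1$, $0\le\vp_\xi\le\vp/\delta$, and
\[
\vp(\xi)\,\delta(\xi)\exp\int_\xi^{\xi_b}\frac{d\zeta}{\delta(\zeta)}\le C\vp(\xi_b)\qquad\text{for }\xi_s<\xi\le\xi_b\le\bar\xi.
\]
\end{lemma}

\begin{proof}
The function $\vp_\xi/\vp$ is continuous, nonnegative and nonincreasing, and it has a positive value $h_0$ at some point $\xi_0$. Put $h=\max\{\vp_\xi/\vp,h_0\}$. It differs from $\vp_\xi/\vp$ only on $[\xi_0,\bar\xi]$, so
\begin{equation}\label{Inth}
\int_\xi^{\xi_b}h\le\log\frac{\vp(\xi_b)}{\vp(\xi)}+C.
\end{equation}
The map $\eta\mapsto\eta+1/h(\eta)$ is continuous and strictly increasing, and it tends to $\xi_s$ as $\eta\to\xi_s$. For $\xi_s=-\infty$ this is because $1/h$ is bounded. For finite $\xi_s$ it is because $h$ is monotone and not integrable near $\xi_s$. Hence every $\xi\in(\xi_s,\bar\xi]$ can be written uniquely as $\xi=\eta+1/h(\eta)$ with $\eta=\eta(\xi)\in(\xi_s,\xi)$. We define
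\[
\delta(\xi)=\frac1{h(\eta(\xi))}\le\frac1{h_0}.
\]
The functions $\eta$ and $\delta$ are nondecreasing and their sum is $\xi$. So both are $1$-Lipschitz, and $\eta_\xi+\delta_\xi=1$ a.e. Moreover $1/\delta(\xi)\ge h(\xi)\ge\vp_\xi/\vp$. Finally,
\[
\int_\xi^{\xi_b}\frac{d\zeta}{\delta(\zeta)}=\int_{\eta(\xi)}^{\eta(\xi_b)}h+\log\frac{\delta(\xi_b)}{\delta(\xi)}\le1+\int_\xi^{\xi_b}h+\log\frac{\delta(\xi_b)}{\delta(\xi)},
\]
because $\int_{\eta(\xi)}^\xi h\le(\xi-\eta(\xi))\,h(\eta(\xi))=1$. The last assertion now follows from (\ref{Inth}).
\end{proof}

\end{document}
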